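\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
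\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\PW{\mathrm{PW}}
\def\ep{\epsilon}
\def\ms{\medskip}

\begin{document}

\title[Sharp relative index bundle theorems]{Sharp higher relative index bundle theorems\\ for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the sharp spectral condition under which the higher relative index of two leafwise Dirac operators, equal near infinity, is computed by their index bundles. Benameur and Heitsch proved such a formula for Riemannian foliations. They assumed sub-exponential growth, transverse smoothness and finite trace of the spectral projections near zero, and large Novikov-Shubin invariants. We show that in degree $2k$ one spectral hypothesis is enough: the total trace $N(\ep)$ of the spectral projections of the squared operators for $(0,\ep)$ is $o(\ep^k)$. If $\int_0^\ep\lambda^{-k}dN(\lambda)$ is finite, the index bundles are automatically regular enough for their usual Chern forms to exist. Otherwise their Chern character is obtained by approximation. The bound $O(\ep^k)$ is not enough. Finally, we show that the theorem is false for non-Riemannian foliations in every positive even degree, even when $N(\ep)$ decays faster than every power of $\ep$.
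\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative index theorem of Gromov and Lawson, \cite{GL83}, computes the difference of the indices of two Dirac operators which coincide outside compact sets. Benameur and Heitsch carried it over to operators along the leaves of foliations, first for invariant transverse measures, \cite{BH21}, and then for the whole Connes-Chern character, \cite{BH24}. The higher theory has two steps. The first identifies the Chern character of a $K$-theory index, built from parametrices, with characteristic forms. The second replaces this index by the index bundles, that is, by the graded projections onto the kernels. The second step is the one that corresponds to the statement of Gromov and Lawson, and it is the subject of this paper.

\ms

Write $P_S$ for the spectral projection of the square of the Dirac operator for a set $S$, and $P_0$ for the projection onto its kernel. In degree $2k$, the Higher Relative Index Pairing Theorem, Theorem 4.6 of \cite{BH24}, makes five assumptions:
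\begin{itemize}
\item[(a)] the manifolds have sub-exponential growth;
\item[(b)] $P_0$ and $P_{(0,\ep)}$ are transversely smooth;
\item[(c)] $P_{[0,\ep)}$, and so in particular $P_0$, has finite total trace;
\item[(d)] the Novikov-Shubin invariants are greater than $k$;
\item[(e)] the foliations are Riemannian.
\end{itemize}
Remark 5.7 there relaxes (a) to sufficiently slow exponential growth. Conditions (b) and (d) come from the theory for closed manifolds. Heitsch and Lazarov, \cite{HL99}, assumed (b) and Novikov-Shubin invariants greater than three times the codimension. The bound $k$ for Riemannian foliations is from \cite{BH08}, and the examples of \cite{BHW14} show that it cannot be lowered. For Euler and signature operators on families of normal coverings, large time limits were computed without such regularity assumptions in \cite{AGS15}.

\ms

We remove (a) and (b), allow kernels of infinite trace, and take (d), in integrated form, to its endpoint. We then show that (e) cannot be removed. The removal of (b) appears to be new for closed manifolds as well.

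\ms

Precise definitions are in Sections \ref{setup} and \ref{chern}. Let $(M,F)$ and $(M',F')$ be foliated manifolds of bounded geometry and codimension $q$, with Dirac operators $D$ and $D'$ on the holonomy covers of their leaves. Let $\omega$ and $\omega'$ be bounded closed holonomy invariant transverse forms of degree $q-2k$. All these data agree off compact sets $\cK$ and $\cK'$, so we may use a common transversal $T$, which carries a form $\omega_T$. The relative topological index, paired with $(\omega,\omega')$, is
\begin{equation}\label{defI}
\cI=\int_{\cK}\AS(D_F)\wedge\omega-\int_{\cK'}\AS(D_{F'})\wedge\omega',
\end{equation}
where $\AS$ is the Atiyah-Singer form. The spectrum near zero is measured by
\begin{equation}\label{defN}
N(\ep)=\int_M\tr(P_{(0,\ep)})\,dx+\int_{M'}\tr(P'_{(0,\ep)})\,dx.
\end{equation}
Our first result is

\ms\noindent
{\bf Theorem \ref{main}.} {\em Suppose that $F$ and $F'$ are Riemannian and that $\int_{(0,\ep)}\lambda^{-k}dN(\lambda)<\infty$ for some $\ep>0$. Then the Chern forms $\ch^k(P_0)$ and $\ch^k(P_0')$ exist, their difference is integrable, and}
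$$
\int_T\big(\ch^k(P_0)-\ch^k(P'_0)\big)\wedge\omega_T=\cI .
$$

When the index bundles are known to be smooth, we can bound the failure of this formula.

\ms\noindent
{\bf Theorem \ref{defect}.} {\em Suppose that $F$ and $F'$ are Riemannian, that $P_0$ and $P_0'$ are transversely smooth, and that $N(\ep)<\infty$ for some $\ep>0$. Then}
$$
\Big|\,\cI-\int_T\big(\ch^k(P_0)-\ch^k(P'_0)\big)\wedge\omega_T\Big|\le C\liminf_{\ep\to0}\ep^{-k}N(\ep).
$$

Theorem \ref{critical} assumes only that $N(\ep)=o(\ep^k)$. It says that the Chern character of the pair of index bundles can still be defined by approximation, that the result does not depend on the approximation, and that it equals $\cI$.

\ms

It is natural to ask for the same results for arbitrary foliations, perhaps with a larger exponent. They are false.

\ms\noindent
{\bf Theorem \ref{examples}} (in part). {\em For each $k\ge1$ there is a foliation with Hausdorff holonomy groupoid and an invariant transverse volume form, and a leafwise Dirac operator, with
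$$
P_0=0,\qquad \cI\neq0,\qquad N(\ep)\le Ce^{-c/\sqrt\ep}.
$$
For $k\ge2$, the last bound can be arranged to hold for $\tr(P_{(0,\ep)})$ at every point.}

\ms

The positive results rest on two devices. First, we place both operators in the von Neumann algebra of the pseudogroup generated by both holonomy pseudogroups. There the difference of compactly supported smooth functions of $D$ and $D'$ is of trace class, and no volume estimate is needed. Second, we estimate the difference of two Chern numbers using the trace norm of the difference of the operators, and only the operator norms of their derivatives.

\ms

Several ingredients are borrowed. The algebra of forms on an \'etale groupoid is Connes', \cite{C94}, see also \cite{GoL03}. The estimate just mentioned is a non-commutative form of a familiar one for Jacobians, see \cite{BN11}. Chern numbers of projections in non-commutative Sobolev spaces go back to \cite{BES94}. In solid state models, Schulz-Baldes and Stoiber, \cite[Section 5.3]{SS22}, deduce such regularity from power decay of the density of states, and Theorem \ref{main} follows the same principle. The local index formula is quoted from \cite{BH24}. We use none of the index bundle theorems of that paper.

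\ms

Our spectral hypothesis concerns the integral \eqref{defN}, while (d) is a pointwise condition. The two are compared in Remarks \ref{rems}. Section \ref{invertible} shows that a pointwise bound on $\tr(P_{(0,\ep)})$ implies ours under the Gromov-Lawson positivity condition, which is the case in which (c) is verified in \cite{BH24}. The examples are constructed in Section \ref{exs}.

\section{The Setup}\label{setup}

We work with the data of Section 2 of \cite{BH24}. Thus $M$ is a complete Riemannian manifold and $F$ is an oriented spin foliation of even dimension $p$ and codimension $q$. Both have bounded geometry, and we use good covers by foliation charts $U_i\simeq\mathbb D^p\times T_i$ with uniform bounds. We take $F$ to be transversely oriented. (Otherwise, twist $\omega$ by the orientation line.) Let $E$ be a Hermitian bundle with connection, of bounded geometry, and let $\cS=\cS^+\oplus\cS^-$ be the leafwise spinor bundle. The projections onto $\cS^\pm\otimes E$ are $\pi_\pm$, and $\eta=\pi_+-\pi_-$.

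The twisted leafwise Dirac operator $D_F$ lifts to a family $D$ of self-adjoint operators on the holonomy covers $\widetilde L_x$ of the leaves. This family is invariant under the holonomy groupoid $\cG$. For an invariant family $B$ of smoothing operators, $\tr(B)$ is the function on $M$ given by the trace of its Schwartz kernel at the units. We call $B$ {\em transversely smooth} if its kernel is smooth on $\cG$, and $B$ and its transverse derivatives are uniformly bounded between any two leafwise Sobolev spaces.

\ms

The same data are given on $(M',F')$, and an isometry $\varphi:M\smallsetminus\cK\to M'\smallsetminus\cK'$ identifies all the structures off compact sets. We allow $M=\cK$ to be closed and $M'$ to be empty. {\em Except in Theorem \ref{examples} and its proof, the foliations are Riemannian and the metrics are bundle-like.}

Fix $k$ with $0\le 2k\le q$, and forms $\omega$ and $\omega'$ as in the introduction, which correspond under $\varphi$. Define $\cI$ and $N$ by \eqref{defI} and \eqref{defN}. We write $dN$ for the measure $S\mapsto\int_M\tr(P_S)\,dx+\int_{M'}\tr(P'_S)\,dx$ on $(0,\infty)$. The letters $C$ and $c$ denote positive constants depending on the fixed data.

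\ms

Let $\PW$ be the algebra of functions on $\R$ whose Fourier transforms are in $C_c^\infty(\R)$. It is dense in the Schwartz space. We quote two results. For the first, see \cite[Theorem 2.1]{R87} and \cite[Section 5]{BH24}.

\begin{proposition}\label{roe}
If $f\in\PW$, then $f(D)$ has finite propagation, and its kernel is smooth on $\cG$ with all derivatives bounded. The kernels of $f(D)$ and $f(D')$ correspond under $\varphi$ at all arrows whose source is far enough from $\cK$.
\end{proposition}

For an even real Schwartz function $u(\lambda)$ with $u(0)=1$, set
$$
A_u(D)=\eta\,u^2(D)+\pi_+\Big(\frac{u(1-u^2)}{\lambda}\Big)(D)+\pi_-(\lambda u)(D).
$$
Multiplying out the $2\times2$ matrices shows that $\pi_-+A_u(D)$ is an idempotent. The operator $A_t$ of \cite[Proposition 5.4]{BH24} is $A_{u_0}(D)$ for an even real $u_0\in\PW$ with $u_0(0)=1$. We fix one such $u_0$.

Let $\nabla^\nu$ be the transverse connection of \cite[Section 3]{BH08}, and $\theta$ its curvature. In Connes' $X$-trick, $A$ is identified with $\diag(A,0)$, one sets
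$$
\delta A=\begin{pmatrix}[\nabla^\nu,A]&A\\A&0\end{pmatrix},
$$
and matrices are multiplied with $\diag(1,\theta)$ inserted between them. Then $\Tr(A(\delta A)^{2k})$ is the Haefliger form obtained by applying $\int_F\tr$ to the upper left entry.

\begin{theorem}[{\cite[Theorems 4.2 and 5.5]{BH24}; for closed $M$, \cite{BH04,BH08}}]\label{local}
Let $A=A_{u_0}(D)$ and $A'=A_{u_0}(D')$. The pair
$$
\frac{1}{k!(-2\pi i)^k}\Big(\Tr\big(A(\delta A)^{2k}\big),\ \Tr\big(A'(\delta A')^{2k}\big)\Big)
$$
is a closed relative Haefliger form, and its pairing with $(\omega,\omega')$ is $\cI$.
\end{theorem}

\section{Chern characters on a common transversal}\label{chern}

Choose good covers of $M$ and $M'$ in which all but finitely many charts are identified by $\varphi$. Let $T$ be the disjoint union of the transverse discs $T_i$ of both covers, identified charts being counted once, with the transverse metric. Choose functions $\phi_i\in C_c^\infty(U_i)$ with $\sum\phi_i^2=1$, and graded unitary trivializations of $\cS\otimes E$ over the $U_i$, with uniform bounds. Do the same on $M'$, with the same choices in all but finitely many charts. We may assume that the supports of these functions project into compact sets $\Sigma_i\subset T_i$ which are uniformly far from the boundaries of the discs. Set $\Sigma=\bigcup\Sigma_i$.

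\ms

Both holonomy pseudogroups act on $T$ by local isometries preserving the orientation and the form $\omega_T$ induced by $\omega$ and $\omega'$. Let $\cH$ be the groupoid of germs of the pseudogroup which they generate together, with source $s$ and range $r$. It is a second countable \'etale groupoid. It is Hausdorff, since an isometry on a connected open set is determined by any of its germs. The two holonomy groupoids, restricted to their transversals, are open subgroupoids of $\cH$.

\ms

Let $W=W^+\oplus W^-$ be the space of $L^2$ functions on $\mathbb D^p$ with values in the model fiber of $\cS\otimes E$. A {\em kernel} of degree $j$ is a measurable $j$-form $x$ on $\cH$ with values in the bounded operators on $W$. The maps $s$ and $r$ identify the cotangent spaces of $\cH$ isometrically with those of $T$, so we may set
$$
(xy)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}x(\gamma_1)\wedge y(\gamma_2).
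$$
The same formula lets $x$ act on
$$
\mathbf H=L^2(\cH;W\otimes\wedge T^*\cH)=\int_T^\oplus\ell^2(s^{-1}(t);W)\otimes\wedge T_t^*T\;dt,
$$
and $\|x\|$ denotes its operator norm. Bounded kernels belong to the von Neumann algebra $\cN$ of $\cH$-invariant decomposable operators on $\mathbf H$. As $\cH$ preserves volume, $\cN$ has a faithful normal semifinite trace $\tau$, \cite{C79}. We normalize it so that $\tau(x)=\int_T\Tr_W x(t)\,dt$ in degree zero. Let $L^m$ be the associated non-commutative Lebesgue spaces, with norms $\|\cdot\|_m$, see \cite{FK86}. We use H\"older's inequality, and the fact that $y_nx\to yx$ and $xy_n\to xy$ in $L^1$ if $x\in L^1$ and the $y_n$ are self-adjoint, uniformly bounded and strongly convergent to $y$.

\ms

Let $d$ be the distributional exterior derivative on $\mathbf H$, with its maximal domain. It is a closed operator.

\begin{definition}
A bounded kernel $x$ of degree $j$ is {\em Lipschitz} if it vanishes off $s^{-1}(\Sigma)\cap r^{-1}(\Sigma)$, it preserves the domain of $d$, and there is a bounded kernel $dx$ such that
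$$
d(xv)=(dx)v+(-1)^jx\,dv
$$
for all $v$ in that domain. The Lipschitz kernels span a space $\cL$. We set $\cJ=\{x\in\cL: x,dx\in L^1\}$.
\end{definition}

Taking $v$ supported on the units shows that $dx$ is the distributional derivative of $x$. It is immediate that $\cL$ is a differential graded algebra, that $\cJ$ is a differential ideal, and that the constants $\pi_\pm$ are multipliers commuting with $d$. For a kernel $x\in L^1$ of degree $2k$, set
$$
\oint x=\int_T\Tr_W x(t)\wedge\omega_T.
$$

\begin{lemma}\label{trace}
\begin{enumerate}
\item If $x\in L^1$, the form $\Tr_Wx(t)$ is integrable on $T$, with $L^1$ norm at most $C\|x\|_1$.
\item If $x$ and $y$ are bounded kernels and $x\in L^1$, then $\oint xy=(-1)^{|x||y|}\oint yx$.
\item If $x\in\cJ$, then $\oint dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any bounded measurable form $\alpha$ on $T$, we have $\int_T\Tr_Wx(t)\wedge\alpha=\tau(\Theta x)$, where $\Theta\in\cN$ is a bundle endomorphism of $\wedge T^*T$ of norm at most $C\|\alpha\|_\infty$. This gives (1).

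If $x,y\in L^2$, then $\oint xy=\int_\cH\Tr_W(x(\gamma^{-1})\wedge y(\gamma))\wedge s^*\omega_T$ converges absolutely, and the substitution $\gamma\mapsto\gamma^{-1}$ gives the identity in (2). Fix an orthonormal basis $(w_l)$ of $W$. Let $Q_n$ be the characteristic function of the first $n$ discs, times the projection onto the span of $w_1,\dots,w_n$. These projections have finite trace and increase to $1$. For $x$ and $y$ as in (2), we get $\oint xQ_ny=(-1)^{|x||y|}\oint Q_nyxQ_n$. Let $n\to\infty$.

For (3), the form $\langle x(t)w_l,w_l\rangle$ has compact support in each $T_i$, and $\omega_T$ is closed. So $\oint Q_n(dx)Q_n=0$ by Stokes' theorem, and again we let $n\to\infty$.
\end{proof}

The relative theory uses the algebra of pairs
$$
\cP=\{z=(x,x')\in\cL\oplus\cL:\ x-x'\in\cJ\},\qquad \oint z:=\oint(x-x').
$$
The norms $\|z\|$ and $\|z\|_m$ of a pair are taken in $\cN\oplus\cN$. Since $d$ is closed, $\cP$ is a Banach algebra for the norm $\|z\|+\|dz\|+\|x-x'\|_1+\|dx-dx'\|_1$. Lemma \ref{trace} and the identities
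$$
xy-x'y'=(x-x')y+x'(y-y'),\qquad yx-y'x'=y(x-x')+(y-y')x'
$$
show that $\oint$ is a closed graded trace on $\cP$, which also vanishes on commutators with $\pi_\pm$. For $z$ in the degree zero part $\cP^0$, set
$$
\Ch(z)=\frac{1}{k!(-2\pi i)^k}\oint z(dz)^{2k}.
$$

\begin{lemma}\label{variation}
\begin{enumerate}
\item If $z_s$ is a polynomial path in $\cP^0$ and each $\pi_-+z_s$ is idempotent, then $\Ch(z_s)$ is constant.
\item If $z_0,z_1\in\cP^0$ and $\|dz_0\|,\|dz_1\|\le L$, then
$$
|\Ch(z_1)-\Ch(z_0)|\le CL^{2k}\|z_1-z_0\|_1.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=z_s$ be any polynomial path, and $0\le j<2k$. As $\oint$ vanishes on the differential of $z(dz)^j\dot z(dz)^{2k-1-j}$, and is a graded trace,
$$
\oint z(dz)^jd\dot z\,(dz)^{2k-1-j}=(-1)^{j+1}\oint(dz)^{j+1}\dot z\,(dz)^{2k-1-j}=\oint\dot z(dz)^{2k}.
$$
Therefore
\begin{equation}\label{var}
\frac{d}{ds}\oint z(dz)^{2k}=(2k+1)\oint\dot z(dz)^{2k}.
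\end{equation}
If $e=\pi_-+z$ is idempotent, then $\dot e=\dot ee+e\dot e$, $e\dot ee=0$, and $e$ commutes with $(de)^2$. So $\oint\dot e(de)^{2k}=2\oint e\dot ee(de)^{2k}=0$, which proves (1). For (2), we may assume that both components of $z_1-z_0$ are in $L^1$. Apply \eqref{var} to the segment from $z_0$ to $z_1$, and Lemma \ref{trace} (1) to each component.
\end{proof}

We now place the leafwise operators in this algebra. Let $t\in T$ lie in a chart of $M$. The plaques of $\widetilde L_t$ are indexed by the holonomy germs of $F$ with source $t$. Multiply a section by $\phi_i$ and restrict it to each plaque, absorbing the square root of the volume density. This defines an isometry
$$
\iota:L^2(\widetilde L_t;\cS\otimes E)\longrightarrow\ell^2(s^{-1}(t);W).
$$
For a bounded measurable invariant family $B$, the matrix of $\iota B\iota^*$ has the entries $\phi_iB\phi_j$. It is a kernel on the holonomy germs of $F$, which we extend by zero to $\cH$. On each fiber of $\mathbf H$ the extension acts as a direct sum of operators $\iota B_{t'}\iota^*$ and zero. Thus $B\mapsto\iota B\iota^*$ is a normal $*$-homomorphism into $\cN$, and
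$$
\tau(\iota B\iota^*)=\int_M\tr(B)\,dx\qquad(B\ge0).
$$
In the same way we have $\iota'$. For a bounded Borel function $f$, write
$$
[f]=\big(\iota f(D)\iota^*,\ \iota'f(D')\iota'^*\big).
$$
If $|f|$ is even and $f(0)=0$, then
\begin{equation}\label{Lm}
\|[f]\|_m^m=\int_{(0,\infty)}|f(\sqrt\lambda)|^m\,dN(\lambda).
\end{equation}

\begin{lemma}\label{embed}
If $B$ is transversely smooth, then $\iota B\iota^*\in\cL$. If $f\in\PW$, then $[f]\in\cP$.
\end{lemma}

\begin{proof}
The operator $\nabla=\iota^*d\iota$ is the invariant transverse connection $\sum\phi_i\nabla^i\phi_i$, where $\nabla^i$ is the flat transverse derivative in the chart $U_i$. Set $\beta=d\circ\iota-\iota\circ\nabla$ and $\tilde\beta=\nabla\circ\iota^*-\iota^*\circ d$. Then
\begin{equation}\label{gram}
\iota^*\iota=1,\qquad\iota^*\beta=0,\qquad\tilde\beta\iota=0,\qquad\tilde\beta\beta=\nabla^2.
\end{equation}
The operators $\beta$, $\tilde\beta$ and $\nabla-\nabla^\nu$ commute with functions on $T$, so they are leafwise differential operators of order at most one. Their coefficients are bounded in the charts. They stay bounded when covectors are transported to the base point, because the holonomy is isometric. The derivative of the smooth kernel $b=\iota B\iota^*$ is
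\begin{equation}\label{db}
db=\iota[\nabla,B]\iota^*+\beta B\iota^*+\iota B\tilde\beta,
\end{equation}
which is therefore bounded.

It remains to check the Leibniz rule. For a complete bundle-like metric, normal geodesics can be slid along any leafwise path, see \cite[Chapter 3]{Mo88}. So holonomy germs extend to transverse balls whose radius does not depend on the path. Hence, if $U\subset T$ is a small ball, the holonomy germs with range in $U$ and source in $\Sigma$ are covered by disjoint sections $\sigma_1,\sigma_2,\dots$ of $r$ over $U$. On $r^{-1}(U)$,
$$
(bv)(\gamma)=\sum_l b\big(\sigma_l(r\gamma)\big)\,v\big(\sigma_l(r\gamma)^{-1}\gamma\big).
$$
Each term satisfies the Leibniz rule. On an open set where $s$ is injective, the maps $\gamma\mapsto\sigma_l(r\gamma)^{-1}\gamma$ are isometries with disjoint images. As $b$ and $db$ are bounded operators, the series and its termwise derivative converge there in $L^2$. Thus $b\in\cL$.

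By Proposition \ref{roe}, this applies to $f(D)$ and $f(D')$, and the difference of the two components of $[f]$ has compact support in $\cH$. This difference and its derivative are finite sums of kernels with compact support in sets on which $r$ and $s$ are injective. Their values are operators with smooth compactly supported Schwartz kernels on $\mathbb D^p$, of uniformly bounded trace norm. Such kernels are in $L^1$.
\end{proof}

For a kernel $x$ of degree zero, let $\ch^k(x)$ be the form $\Tr_W(x(dx)^{2k})(t)/(k!(-2\pi i)^k)$ on $T$, whenever this makes sense. We set
$$
\ch^k(P_0)=\ch^k(\iota\,\eta P_0\,\iota^*),\qquad \ch^k(P'_0)=\ch^k(\iota'\eta P'_0\,\iota'^*).
$$
The next lemma identifies these constructions with those of \cite{BH24}. Denote the pair $(\iota A_u(D)\iota^*,\iota'A_u(D')\iota'^*)$ by $\mathbf A_u$.

\begin{lemma}\label{compare}
We have $\mathbf A_{u_0}\in\cP$ and $\Ch(\mathbf A_{u_0})=\cI$. If $P_0$ is transversely smooth and has finite total trace, then $\int_T\ch^k(P_0)\wedge\omega_T$ is the number so denoted in \cite{BH24}.
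\end{lemma}

\begin{proof}
By the Paley-Wiener theorem, the three functions in $A=A_{u_0}(D)$ are in $\PW$. So $\mathbf A_{u_0}\in\cP$. For $a=\iota A\iota^*$, Equation \eqref{db} reads
$$
da=\begin{pmatrix}\iota&\beta\end{pmatrix}\begin{pmatrix}[\nabla,A]&A\\A&0\end{pmatrix}\begin{pmatrix}\iota^*\\ \tilde\beta\end{pmatrix}.
$$
By \eqref{gram}, such expressions multiply by the rule of the $X$-trick for $\nabla$. Hence $a(da)^{2k}=\iota B_{1}\iota^*+\iota B_{2}\tilde\beta$, where $(B_{1},B_{2})$ is the top row of $A(\delta A)^{2k}$, formed with $\nabla$. The second summand $y$ equals the commutator $[\iota\iota^*,y]$, so its Haefliger trace is zero. The trace of the first is $\int_F\tr(B_{1})$, computed with the partition of unity $\{\phi_i^2\}$.

To pass from $\nabla$ to $\nabla^\nu$, use the usual transgression. Add a transverse parameter $s$, and take the connection $ds\,\partial_s+(1-s)\nabla+s\nabla^\nu$. The Chern form of the idempotent $\pi_-+A$ is closed. So its restrictions to $s=0$ and $s=1$ differ by the differential of its integral over $[0,1]$. All the operators used have finite propagation and agree with their primed versions near infinity. The identities therefore hold in the relative Haefliger complex, and Theorem \ref{local} gives $\Ch(\mathbf A_{u_0})=\cI$.

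The Chern form of $P_0$ in \cite{BH24} is given by the same $X$-trick formula, with $A=\eta P_0$. The argument above applies to it with $\oint$ in place of the Haefliger trace. Indeed, every term contains the trace class factor $P_0=P_0^2$, and the differential operators are absorbed by the smoothing factors.
\end{proof}

\section{Four Theorems}\label{theorems}

Our main theorem assumes nothing about growth or transverse smoothness, and the kernels may have infinite trace.

\begin{theorem}[Relative Index Bundle Theorem]\label{main}
Suppose that
$$
\int_{(0,\ep)}\lambda^{-k}\,dN(\lambda)<\infty\quad\text{for some }\ep>0.
$$
This holds, for instance, if $N(\ep)=O(\ep^{k+\delta})$ for some $\delta>0$. Then:
\begin{enumerate}
\item If $k\ge1$, the distributional derivative of $\iota P_0\iota^*$ is the sum of a bounded kernel and an element of $L^1\cap L^{2k}$, and similarly for $P_0'$.
\item The forms $\ch^k(P_0)$ and $\ch^k(P_0')$ are defined and locally integrable, their difference is integrable, and
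$$
\int_T\big(\ch^k(P_0)-\ch^k(P'_0)\big)\wedge\omega_T=\cI .
$$
\item If $P_0$ and $P'_0$ have finite total trace, each of the two forms is integrable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Defect Estimate]\label{defect}
Suppose that $P_0$ and $P_0'$ are transversely smooth, and that $N(\ep)<\infty$ for some $\ep>0$. Then $\ch^k(P_0)-\ch^k(P'_0)$ is integrable, and
$$
\Big|\,\cI-\int_T\big(\ch^k(P_0)-\ch^k(P'_0)\big)\wedge\omega_T\Big|\le C\liminf_{\ep\to0}\ep^{-k}N(\ep).
$$
\end{theorem}

At the endpoint we define the Chern character of the index bundles by approximation. Let $\mathbf p=(\iota P_0\iota^*,\iota'P_0'\iota'^*)$. The following notion involves only $\mathbf p$, and not the Dirac operators.

\begin{definition}
A {\em regularization} of the index bundles is a sequence $z_n\in\cP^0$ for which there are numbers $L_n\to\infty$ with
$$
\|dz_n\|\le L_n\quad\text{and}\quad L_n^{2k}\,\|z_n-\eta\mathbf p\|_1\to0.
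$$
\end{definition}

\begin{theorem}[Endpoint Theorem]\label{critical}
If $N(\ep)=o(\ep^k)$, then regularizations exist, and $\Ch(z_n)\to\cI$ for every regularization $(z_n)$.
\end{theorem}

The last theorem shows that neither of the remaining hypotheses can be dropped.

\begin{theorem}\label{examples}
Let $k\ge1$. There are closed manifolds with spin foliations of codimension $2k$, having Hausdorff holonomy groupoids and invariant transverse volume forms, and twisted leafwise Dirac operators with $P_0=0$ and $\cI\neq0$ for $\omega=1$, of each of the following kinds.
\begin{enumerate}
\item $F$ is Riemannian, and $N(\ep)=c\,\ep^k$ for small $\ep$.
\item $N(\ep)\le Ce^{-c/\sqrt\ep}$ for small $\ep$.
\item If $k\geq2$: $\ \sup_M\tr(P_{(0,\ep)})\le Ce^{-c/\sqrt\ep}$ for small $\ep$.
\end{enumerate}
There are also pairs of non-compact manifolds of linear growth, which agree near infinity, with the same properties.
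\end{theorem}

\begin{remarks}\label{rems}\
\begin{enumerate}
\item In \cite{BH24}, the Novikov-Shubin invariants exceed $k$ if the Haefliger function $\int_F\tr(P_{(0,\ep)})$ has a representative which is uniformly $O(\ep^{k+\delta})$. For closed $M$, this gives $N(\ep)=O(\ep^{k+\delta})$. The same is true for non-compact $M$ if the bound holds for $\tr(P_{(0,\ep)})$ itself and the curvature term is positive near infinity, see Section \ref{invertible}. We do not claim this implication without the positivity.
\item A bound on some representative cannot replace our hypothesis. In the non-compact version of Theorem \ref{examples} (1), the Haefliger function tends to zero at infinity. It can be spread along a cylindrical end until it is uniformly as small as we like, and yet the index formula fails.
\item The closed examples in Theorem \ref{examples} (1) are essentially those of \cite{BHW14}. In (2) and (3), we do not claim that $P_{(0,\ep)}$ is transversely smooth, which is a hypothesis of \cite{HL99} and of \cite[Remarks 4.4]{BH24}. Part (3) shows that no bound on the Novikov-Shubin invariants can replace that hypothesis for general foliations.
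\end{enumerate}
\end{remarks}

\section{Proofs of the Theorems}\label{proofs}

Here we prove Theorems \ref{critical}, \ref{defect} and \ref{main}, in that order. Theorem \ref{examples} is proven in Section \ref{exs}.

Let $\cB$ be the algebra of bounded Borel functions $f$ with $[f]\in\cP$. It contains $\PW$, by Lemma \ref{embed}. For $0<h\le1$, write $f_h(\lambda)=f(\lambda/h)$. The following lemma takes the place of the growth assumption.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item If $f\in\cB$, $\xi\in\PW$ is real, and $g\in C^\infty(\R)$, then $f\cdot(g\circ\xi)\in\cB$.
\item If $f\in C_c^\infty(\R)$, then $f_h\in\cB$ and $\|d[f_h]\|\le C_f/h$.
\item If $f\in C_c^\infty(\R)$, then both components of $1_{T_i}[f]$ are in $L^1$, for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=[\xi]=(X,X')$, a pair of bounded self-adjoint operators. The exponential series shows that $e^{itZ}-1\in\cP$. We have the Duhamel formulas
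$$
d\,e^{itX}=i\int_0^te^{isX}(dX)e^{i(t-s)X}ds,\qquad
e^{itX}-e^{itX'}=i\int_0^te^{isX}(X-X')e^{i(t-s)X'}ds.
$$
The first gives $\|d\,e^{itZ}\|\le|t|\,\|dZ\|$. Since $X-X'\in\cJ$, the second, with the Leibniz rule, shows that $e^{itX}-e^{itX'}$ and its derivative have $L^1$ norms $O(1+t^2)$. So $e^{itZ}-1$ has norm $O(1+t^2)$ in $\cP$. As $\xi$ is bounded, we may take $g$ compactly supported, and write $g(y)=\int\widehat g(t)e^{ity}dt$. It follows that
\begin{equation}\label{lip}
g(Z)-g(0)\in\cP,\qquad\|dg(Z)\|\le\|dZ\|\int|t\,\widehat g(t)|\,dt.
\end{equation}
Now $[f\cdot(g\circ\xi)]=[f]\,g(Z)$, which proves (1).

For (2), let $\supp f\subset[-R,R]$. By density, there are real $\xi,\zeta\in\PW$ with $\xi$ odd and
$$
\xi'\ge1\ \text{on }[-2R,2R],\qquad\zeta>\tfrac23\ \text{on }[-R,R],\qquad\zeta<\tfrac13\ \text{off }[-2R,2R].
$$
Let $w$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Writing $w(y)=y\cdot(w(y)/y)$, we see from (1) that $w\circ\zeta\in\cB$. Define $g^h\in C_c^\infty(\R)$ by $g^h(\xi(\lambda))=f(\lambda/h)$ for $|\lambda|\le2R$, and $g^h=0$ off $\xi([-2R,2R])$. Then
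$$
f_h=(w\circ\zeta)\,(g^h\circ\xi)\in\cB.
$$
The functions $y\mapsto g^h(hy)=f(\xi^{-1}(hy)/h)$, $0<h\le1$, have uniformly bounded supports and uniformly bounded derivatives of each order. Hence $\int|t\,\widehat{g^h}(t)|\,dt\le C_f/h$, and \eqref{lip} gives (2).

Finally, $1_{T_i}[f]=(1_{T_i}[\zeta])\,[f/\zeta]$. The first factor is a pair of smooth kernels with compact support, so it is in $L^1$, as in Lemma \ref{embed}.
\end{proof}

Fix even functions $u,\tilde u\in C_c^\infty(-1,1)$ with values in $[0,1]$, such that $u=1$ near $0$ and $\tilde u=1$ on $\supp u$. Set
$$
a_h=\big(\iota A_u(D/h)\iota^*,\ \iota'A_u(D'/h)\iota'^*\big).
$$

\begin{proposition}\label{ah}
For $0<h\le1$, we have $a_h\in\cP$, and
$$
\Ch(a_h)=\cI,\qquad\|da_h\|\le C/h,\qquad\|a_h-\eta\mathbf p\|_1\le CN(h^2).
$$
\end{proposition}

\begin{proof}
The functions $u^2$, $u(1-u^2)/\lambda$ and $\lambda u$ are in $C_c^\infty(-1,1)$, and take the values $1$, $0$, $0$ at the origin. Lemma \ref{calculus} (2) and \eqref{Lm} give everything except the value of $\Ch(a_h)$.

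Let $v_s=(1-s)u_0+su_h$. We claim that $\mathbf A_{v_s}$ is a polynomial path in $\cP^0$. This is clear for the entries $v_s^2$ and $\lambda v_s$. The remaining entry is
$$
(1+v_s)\,v_s\Big((1-s)\frac{1-u_0}\lambda+s\,\frac{1-u_h}\lambda\Big),
$$
so it is enough to show that $\cB$ contains
$$
\frac{u_0(1-u_0)}\lambda,\qquad\frac{u_h(1-u_0)}\lambda,\qquad\frac{u_h(1-u_h)}\lambda,\qquad\frac{u_0(1-u_h)}\lambda.
$$
The first is in $\PW$, and the next two are in $C_c^\infty(\R)$. Let $g$ be smooth with $g(y)=1/(1-y)$ for $|y|\le\frac12$. For large $|\lambda|$, the fourth function equals the first times $g\circ u_0$. So it is in $\cB$, by Lemma \ref{calculus} (1) and (2).

Lemmas \ref{variation} (1) and \ref{compare} now give $\Ch(\mathbf A_{u_h})=\cI$. Finally, $a_h$ is the conjugate of $\mathbf A_{u_h}$ by the constant $h\pi_++\pi_-$, and this conjugation does not change $\Ch$.
\end{proof}

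Proposition \ref{ah} and Lemma \ref{variation} (2) give the estimate on which all three theorems rest.

\begin{proposition}\label{master}
If $0<h\le1$, $z\in\cP^0$, and $\|dz\|\le L$, then
$$
|\Ch(z)-\cI|\le C\max(L,h^{-1})^{2k}\big(N(h^2)+\|z-\eta\mathbf p\|_1\big),
$$
where $C$ does not depend on $h$, $z$ or $L$. \qed
\end{proposition}

\begin{proof}[Proof of Theorem \ref{critical}]
Set $b_h=\eta[u_h]$. Then $\|db_h\|\le C/h$ and $\|b_h-\eta\mathbf p\|_1\le N(h^2)=o(h^{2k})$. So $(b_{1/n})$ is a regularization. For any regularization, apply Proposition \ref{master} to $z_n$ with $h=1/L_n$. The right hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defect}]
By Lemma \ref{embed}, the components of $\mathbf p$ are in $\cL$. Choose $h_0$ with $N(h_0^2)<\infty$, and set $y=[u_{h_0}]-\mathbf p$ and $\tilde y=[\tilde u_{h_0}]-\mathbf p$. Their components are in $\cL\cap L^1$, and $y=y\tilde y$. Hence $dy=(dy)\tilde y+y\,d\tilde y\in L^1$. So the components of $y$ are in $\cJ$, and $\mathbf p\in\cP$. By Lemma \ref{trace} (1), $\ch^k(P_0)-\ch^k(P_0')$ is integrable, and its integral against $\omega_T$ is $\Ch(\eta\mathbf p)$. As soon as $h^{-1}\ge\|d\mathbf p\|$, Proposition \ref{master} gives
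$$
|\Ch(\eta\mathbf p)-\cI|\le Ch^{-2k}N(h^2).
$$
Take the lower limit as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\ep^{-k}N(\ep)\le\int_{(0,\ep)}\lambda^{-k}dN\to0$. So Proposition \ref{master} gives $\Ch(b_h)\to\cI$, and $\|b_h-\eta\mathbf p\|_1\to0$. We must show that the Chern forms of the $b_h$ converge.

Suppose that $k\ge1$. For $1\le m\le2k$, set
$$
\Delta_m(h)=\Big(\int_{(0,h^2)}\lambda^{-m/2}\,dN(\lambda)\Big)^{1/m},
$$
which tends to $0$ with $h$. We claim that
\begin{equation}\label{cauchy}
\|d[u_h]-d[u_{h'}]\|_m\le C\Delta_m(h)\qquad(0<h'<h).
\end{equation}
Put $f=u_h-u_{h'}$ and $\mathbf p^\perp=1-\mathbf p$, and write
$$
d[f]=(d[f])\,\mathbf p+\mathbf p\,(d[f])\,\mathbf p^\perp+\mathbf p^\perp(d[f])\,\mathbf p^\perp.
$$
Let $\xi\in\PW$ be odd and real, with $\xi'\ge1$ on $[-1,1]$. Since $f$ vanishes near $0$, we have $f/\xi\in C_c^\infty(-h,h)$, and $|f/\xi|\le1/|\lambda|$. Differentiate $[f]=[f/\xi][\xi]=[\xi][f/\xi]$, and use $[\xi]\mathbf p=\mathbf p[\xi]=0$. This gives
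$$
(d[f])\,\mathbf p=[f/\xi]\,(d[\xi])\,\mathbf p,\qquad\mathbf p\,d[f]=\mathbf p\,(d[\xi])\,[f/\xi].
$$
By \eqref{Lm}, both have $L^m$ norm at most $\|d[\xi]\|\,\Delta_m(h)$. For the third term, differentiate $[u_h]=[u_h][\tilde u_h]$ to get
$$
\mathbf p^\perp(d[u_h])\mathbf p^\perp=\mathbf p^\perp(d[u_h])\,\big([\tilde u_h]-\mathbf p\big)+\big([u_h]-\mathbf p\big)\,(d[\tilde u_h])\mathbf p^\perp.
$$
Its $L^m$ norm is at most $Ch^{-1}N(h^2)^{1/m}\le C\Delta_m(h)$. The same holds for $h'$, and $\Delta_m(h')\le\Delta_m(h)$. This proves \eqref{cauchy}.

Fix $h_0$ so small that the integral in the hypothesis is finite for $\ep=h_0^2$. By \eqref{cauchy}, $y_h=db_h-db_{h_0}$ converges, in $L^m$ for every $1\le m\le2k$, to a pair $y$. Convergence in $L^1$ implies local $L^1$ convergence of matrix coefficients on $\cH$. So $d(\eta\mathbf p)=db_{h_0}+y$ as distributions, which is (1).

For any $k\geq0$, we may write
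$$
b_h(db_h)^{2k}-b_{h_0}(db_{h_0})^{2k}=(b_h-b_{h_0})(db_{h_0})^{2k}+b_hR_h.
$$
Here $R_h=0$ if $k=0$. Otherwise $R_h$ is a sum of products with $j$ factors $y_h$, $1\le j\le2k$, and $2k-j$ bounded factors $db_{h_0}$. Each product converges in $L^1$, by H\"older's inequality with $m=j$. The $b_h$ are self-adjoint contractions converging strongly to $\eta\mathbf p$, and $b_h-b_{h_0}$ converges in $L^1$. Therefore
$$
\big\|\,b_h(db_h)^{2k}-\eta\mathbf p\,(d(\eta\mathbf p))^{2k}\big\|_1\longrightarrow0.
$$
The pair $b_h(db_h)^{2k}$ is in $\cP$, so the difference of its components is in $L^1$. By Lemma \ref{calculus} (3), each component is in $L^1$ after multiplication by $1_{T_i}$. Lemma \ref{trace} (1) and $\Ch(b_h)\to\cI$ now give (2). If $\mathbf p\in L^1$, then $b_h\in L^1$ for small $h$, and (3) follows.
\end{proof}

\section{Operators which are invertible near infinity}\label{invertible}

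Write the Bochner identity as $D_F^2=\nabla^*\nabla+\cR$, where $\nabla$ is now the leafwise connection. In this section we assume that $\cR\ge\kappa>0$ off $\cK$, so the same holds on $M'$ off $\cK'$. The next proposition is a variant of Theorem 6.2 of \cite{BH24}, which treats $S=[0,\ep]$.

\begin{proposition}\label{localize}
If $\ep<\kappa$ and $S\subset[0,\ep]$ is a Borel set, then
$$
\int_M\tr(P_S)\,dx\le\frac{\kappa+\|\cR\|}{\kappa-\ep}\int_\cK\tr(P_S)\,dx<\infty.
$$
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of $\cK$, lifted to the holonomy covers. For $\psi$ in the range of $P_S$,
$$
\ep\|\psi\|^2\ge\|D\psi\|^2\ge\langle\cR\psi,\psi\rangle\ge\kappa\|\psi\|^2-(\kappa+\|\cR\|)\|\chi\psi\|^2.
$$
So $(\kappa-\ep)P_S\le(\kappa+\|\cR\|)P_S\chi P_S$. Take traces, noting that $P_S\chi P_S$ and $\chi P_S\chi$ have the same trace. The function $\tr(P_S)$ is bounded, by elliptic regularity and bounded geometry.
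\end{proof}

Thus $N(\ep)$ is comparable, for small $\ep$, to
$$
N_\cK(\ep)=\int_\cK\tr(P_{(0,\ep)})\,dx+\int_{\cK'}\tr(P'_{(0,\ep)})\,dx,
$$
and $P_0$ and $P_0'$ have finite total trace. Theorems \ref{main} and \ref{defect} give the following.

\begin{corollary}\label{cor}
Suppose that $F$ and $F'$ are Riemannian, and $\cR\ge\kappa>0$ off $\cK$.
\begin{enumerate}
\item If $N_\cK(\ep)=O(\ep^{k+\delta})$ for some $\delta>0$, then
$$
\int_T\ch^k(P_0)\wedge\omega_T-\int_T\ch^k(P'_0)\wedge\omega_T=\cI,
$$
and both integrals converge absolutely.
\item If $P_0=P_0'=0$ and $\cI\ne0$, then $N_\cK(\ep)\ge c\,\ep^k$ for all small $\ep$.
\end{enumerate}
\end{corollary}

Part (1) gives the formulas of Theorems 6.4 and 6.5 of \cite{BH24} with no assumption on growth or smoothness, and it needs spectral information only over the compact sets.

\section{Examples}\label{exs}

We now prove Theorem \ref{examples}. In the three closed examples below, $TF$ is framed, and the framing determines the leafwise metric and spin structure. So $\widehat A(TF)=1$, and $\cI=\pm\int_M\ch(E)$ for $\omega=1$. The holonomy maps are affine and preserve volume. In particular, the holonomy groupoids are Hausdorff. We use the matrix
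$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},
$$
with eigenvalues $e^{\pm\ell}$, $\ell>0$.

\subsection{Leafwise flat line bundles}

Let $\Gamma$ be a group of affine maps $y\mapsto By+m$ of $\R^n$, with $B\in SL_n(\Z)$ and $m\in\Z^n$, which acts freely and properly with the unit cube as fundamental domain. Let $Q$ be an invertible symmetric integer matrix with $B^TQB=Q$ for all such $B$. Let $M$ be the quotient of $\R^n\times\R^n$ by the maps
$$
(y,z)\mapsto(By+m,(B^T)^{-1}z),\qquad(y,z)\mapsto(y,z+j),\quad j\in\Z^n.
$$
Lift the first kind trivially to the trivial line bundle, and the second kind by multiplication by $e^{2\pi ij\cdot y}$. This defines a line bundle $E$ on $M$, with the connection $d-2\pi i\,z\cdot dy$. Its Chern form is $\sum dz_l\wedge dy_l$, so $\int_M\ch(E)=\pm1$.

The function $w=z-\sqrt2\,Qy$ transforms by
$$
w\mapsto(B^T)^{-1}w-\sqrt2\,Qm+j.
$$
So its level sets define a foliation $F$ of $M$ of codimension $n$. Such a map has a trivial germ only if $B=1$ and $m=j=0$. Hence every holonomy cover is $\R^n$, with coordinate $y$. On it, $z\cdot dy$ is exact, because $Q$ is symmetric. Given a $\Gamma$-invariant framing of $\R^n$, the operator $D$ is therefore gauge equivalent, on each holonomy cover, to the untwisted Dirac operator of that framing.

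\begin{example}[{compare \cite{BHW14}}]\label{torus}
Take $n=2k$, $\Gamma=\Z^n$, $Q=1$, and the standard framing. The foliation is Riemannian. The Fourier transform gives $P_0=0$ and $\tr(P_{(0,\ep)})=c\,\ep^k$.
\end{example}

\begin{example}\label{sol}
Take $n=4$, and
$$
\Gamma=\{y\mapsto(A\oplus1_2)^{m_3}y+m:\ m\in\Z^4\},\qquad Q=\begin{pmatrix}2&-1\\-1&-2\end{pmatrix}\oplus1_2.
$$
Let $x_1,x_2$ be linear coordinates on the $(y_1,y_2)$ plane in which $A=\diag(e^\ell,e^{-\ell})$, and set $t=\ell y_3$. The framing $e^t\partial_{x_1}$, $e^{-t}\partial_{x_2}$, $\partial_t$, $\partial_{y_4}$ is $\Gamma$-invariant. The holonomy covers are the homogeneous space $\mathrm{Sol}\times\R$, and $k=2$.
\end{example}

\subsection{An example in codimension two}

The idea is to concentrate the index on a hyperbolic closed orbit. Orbits which stay near it for a time $L$ fill a volume of order $e^{-L}$, while they produce no spectrum of $|D|$ below a constant times $1/L$. This is the mechanism of Lifshitz tails.

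\begin{example}\label{anosov}
Let $Y$ be the mapping torus of $A$ on $\R^2/\Z^2$, with the suspension flow of return time $\ell$. Let $O$ be the closed orbit through the origin. Near $O$, there are coordinates $(a,b,t)\in(-2,2)^2\times\R/\ell\Z$ in which the flow is generated by $a\partial_a-b\partial_b+\partial_t$. Let $U=\{|a|,|b|\le1\}$. Define a unit vector in $\R^3$ by
$$
\mathbf n=(\cos\vartheta,\sin\vartheta,0),\qquad
\vartheta=\begin{cases}2\pi(t-\log a)/\ell,&a>0,\\0,&a\le0.\end{cases}
$$
It is constant on every orbit segment in $U$. With $\mathbf e=(0,0,1)$, set
$$
\mathbf v=e^{-1/a^2}\,\mathbf n+b\,\mathbf e.
$$
This map is smooth and vanishes only on $O$, and $|\mathbf v|<\pi$ on $U$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and put $g=\exp(i\,\mathbf v\cdot\sigma)$ near $U$. As $SU(2)\smallsetminus\{1\}$ is contractible, $g$ extends to a smooth map $Y\to SU(2)$ with $g^{-1}(1)=O$. For small $\delta>0$, the point $\exp(i\delta\sigma_2)$ has exactly one preimage. It lies in $\{a>0\}$, where $(e^{-1/a^2},\vartheta,b)$ are the cylindrical coordinates of $\mathbf v$, so it is a regular point. Thus $\deg g=\pm1$.

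Let $M=Y\times\R/\Z$, foliated by the products of the orbits with the circle. Every holonomy cover is $\R\times\R/\Z$, with coordinates the flow time $t$ and $s$. Let $E$ be the rank two bundle whose sections satisfy $\psi(y,s+1)=g(y)^{-1}\psi(y,s)$. Then $\int_M\ch(E)=\pm\deg g=\pm1$. Near $U\times\R/\Z$, trivialize $E$ by $\psi\mapsto\exp(is\,\mathbf v\cdot\sigma)\psi$. Choose a unitary connection with $\nabla_s\psi=\partial_s\psi$, whose $Y$ components vanish over $U$ in this trivialization. For $y\in Y$, the self-adjoint operator $H(y)=i\nabla_s$ on the circle over $y$ is invertible unless $y\in O$. Over $U$, in our trivialization,
$$
H=i\partial_s+\mathbf v\cdot\sigma.
$$
Use the leafwise framing $(\partial_t,\mu\partial_s)$, where $\mu$ is a large constant. Then $D^\pm=\pm\nabla_t+\mu H$, and $k=1$.
\end{example}

The proof of the next proposition is in the appendix.

\begin{proposition}\label{tails}
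In Examples \ref{sol} and \ref{anosov}, $P_0=0$. For small $\ep$,
\begin{enumerate}
\item $\sup_M\tr(P_{[0,\ep)})\le Ce^{-c/\sqrt\ep}$ in Example \ref{sol};
\item $\int_M\tr(P_{[0,\ep)})\,dx\le Ce^{-c/\sqrt\ep}$ in Example \ref{anosov}.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{examples}]
For a product of foliated manifolds, the integrals of the Atiyah-Singer forms multiply, and $D^2=D_1^2\otimes1+1\otimes D_2^2$. So $P_0$ is the tensor product of the two kernel projections, and $P_{[0,\ep)}$ is at most the tensor product of the two projections for $[0,\ep)$. Part (1) is Example \ref{torus}. For (2), take the product of $k$ copies of Example \ref{anosov}. For (3), multiply Example \ref{sol} by Example \ref{torus} of codimension $2k-4$.

For the non-compact pairs, let $Z$ be a punctured $K3$ surface and $Z'$ a punctured $4$-sphere, with the same round cylindrical end $S^3\times[0,\infty)$. Regard each as a single leaf. Their Dirac operators are Fredholm, and their indices, like their $\widehat A$ integrals, differ by $\pm2$, \cite{GL83}. For any of the closed examples $M$, the pair $(M\times Z,M\times Z')$ has $P_0=P_0'=0$ and $\cI=\pm2$. For small $\ep$, its spectral projections are those of $M$ tensored with the finite rank kernel projections of $Z$ and $Z'$, at least one of which is non-zero. So the spectral estimates persist.
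\end{proof}

\appendix

\section{Proof of Proposition \ref{tails}}

Both parts use one estimate. Consider a Hilbert bundle over $\R$ with a unitary connection, denoted by a prime. Write $|\psi|$ for the fiber norm and $\|\psi\|$ for the $L^2$ norm.

\begin{lemma}\label{lyap}
Let $B(t)$ and $J(t)$ be self-adjoint, with $J$ of class $C^1$ and $\|J\|\le2$. Suppose that $JB+BJ\pm J'\ge|B|$ as quadratic forms, for both signs. If $\psi$ is smooth with compact support and values in the domain of $B$, and $f=\pm\psi'+B\psi$, then
$$
\int\langle|B|\psi,\psi\rangle\,dt\le4\|\psi\|\,\|f\|,\qquad\int\big|(|\psi|^2)'\big|\,dt\le10\|\psi\|\,\|f\|.
$$
\end{lemma}

\begin{proof}
The derivative of $\langle J\psi,\psi\rangle$ has integral zero, so
$$
\int\langle(JB+BJ\mp J')\psi,\psi\rangle\,dt=2\,\mathrm{Re}\int\langle J\psi,f\rangle\,dt.
$$
This gives the first inequality. The second follows from it and from $\pm(|\psi|^2)'=2\,\mathrm{Re}\langle\psi,f\rangle-2\langle B\psi,\psi\rangle$.
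\end{proof}

In both applications, smooth compactly supported sections form a core. So the inequalities hold on the whole domain of the operator.

\ms\noindent
{\em Example \ref{sol}.} Let $c_1,\dots,c_4$ be the Clifford actions of the framing on $\C^4$. The product of the two warping factors $e^{\pm t}$ is constant, so the Dirac operator has no term of order zero. After Fourier transformation in $(x_1,x_2,y_4)$, its square is $D_\xi^2+\xi_4^2$, where $\xi=(\xi_1,\xi_2)$ and
$$
D_\xi=c_3(\partial_t+B),\qquad B=\xi_1e^tJ_1+\xi_2e^{-t}J_2,\qquad J_l=-ic_3c_l.
$$
The $J_l$ are anticommuting self-adjoint involutions. Suppose that $\rho=|\xi_1\xi_2|\neq0$, and take $J=\sgn(\xi_1)J_1+\sgn(\xi_2)J_2$. Then $J'=0$, and
$$
JB+BJ=2(|\xi_1|e^t+|\xi_2|e^{-t})\ge(\xi_1^2e^{2t}+\xi_2^2e^{-2t})^{1/2}=|B|.
$$
So Lemma \ref{lyap} applies. Also, $|B|\ge1$ off an interval of length $\Lambda=\max(0,\log(1/\rho))$.

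Let $\Pi_\xi$ be the spectral projection of $D_\xi^2$ for $[0,\ep)$, with $\sqrt\ep\le1/8$. A unit vector $\psi$ in its range satisfies $\sup|\psi|^2\le5\sqrt\ep$ and $\int\langle|B|\psi,\psi\rangle\le4\sqrt\ep$. Let $\psi_1,\dots,\psi_n$ be orthonormal in this range. Evaluation at $t$ has rank at most $4$, so $\sum|\psi_j(t)|^2\le20\sqrt\ep$. Integrating over the interval and over its complement gives $n\le20\sqrt\ep\,\Lambda+4\sqrt\ep\,n$. Hence
$$
\rank\Pi_\xi\le40\sqrt\ep\,\Lambda.
$$
In particular, $\Pi_\xi=0$ unless $\rho\le\rho_\ep:=e^{-1/(40\sqrt\ep)}$.

By homogeneity, $\tr(P_{[0,\ep)})$ is constant, and we compute it at $t=0$. Only $|\xi_4|<1$ contributes, so it is at most $C\int\tr\Pi_\xi(0,0)\,d\xi$. Put $\xi=(\pm\sqrt\rho\,e^t,\pm\sqrt\rho\,e^{-t})$. Then $d\xi=d\rho\,dt$, and by translation $\Pi_\xi(0,0)=\Pi_{(\pm\sqrt\rho,\pm\sqrt\rho)}(t,t)$. The integral over $t$ gives the rank, so
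$$
\tr(P_{[0,\ep)})\le C\int_0^{\rho_\ep}\log(1/\rho)\,d\rho\le Ce^{-c/\sqrt\ep}.
$$
Letting $\ep\to0$ shows that $P_0=0$.

\ms\noindent
{\em Example \ref{anosov}.} Over $U$, split the sections on the circle into Fourier modes. Let $J_0$ be $\sgn(i\partial_s)$ on the non-constant modes, where it equals $\sgn H$, and $(\mathbf n+\sgn(b)\mathbf e)\cdot\sigma$ on the constant modes. Then $J_0$ is constant on each orbit segment in $U$. On the constant modes,
$$
J_0H+HJ_0=2(e^{-1/a^2}+|b|)\ge2|\mathbf v|.
$$
So $J_0H+HJ_0\ge2|H|$. Let $\chi:Y\to[0,1]$ be smooth, supported in the interior of $U$, and equal to $1$ near $U_0=\{|a|,|b|\le\frac12\}$. Set
$$
J=\chi J_0+(1-\chi)\sgn H.
$$
Then $\|J\|\le2$, $JH+HJ\ge2|H|$, and $J'=0$ on $U_0$. Off $U_0$, we have $|H|\ge c$. The derivative $H'$ is a curvature term, so it is bounded, and hence so is
$$
(\sgn H)'=-\frac1\pi\int_\R(H+i\lambda)^{-1}H'(H+i\lambda)^{-1}d\lambda
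$$
off $U_0$. Thus $\pm J'\le C|H|$ on every orbit, with $C$ independent of $\mu$. Fix $\mu\ge C$. Then Lemma \ref{lyap} applies with $B=\mu H$, to both $D^+$ and $D^-$. For $\psi$ in the domain of $D$ on any holonomy cover, the function $G=|(|\psi|^2)'|+\langle|H|\psi,\psi\rangle$ therefore satisfies
\begin{equation}\label{G}
\int G\,dt\le C\|\psi\|\,\|D\psi\|.
\end{equation}
If $D\psi=0$, then $|\psi|$ is constant, so $\psi=0$. Thus $P_0=0$.

Let $Y_L$ be the set of points of $Y$ whose orbit stays in $U_0$ during the time interval $[0,L]$. On it $|a|\le e^{-L}$, so $\vol(Y_L)\le Ce^{-L}$. Suppose that an orbit is not in $Y_L$ at time $t$. Then it is outside $U_0$ at some time $t_0\in[t,t+L]$. During $[t_0,t_0+1]$, it stays in a fixed compact set disjoint from $O$, on which $|H|\ge c$. Comparing $|\psi(t)|^2$ with its average over that interval gives
$$
|\psi(t)|^2\le C\int_t^{t+L+1}G.
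$$
Let $\chi_L$ be the characteristic function of $Y_L\times\R/\Z$. Integrating in $t$ and using \eqref{G}, we obtain
$$
\|(1-\chi_L)\psi\|^2\le C_1(L+1)\|\psi\|\,\|D\psi\|,
$$
with $C_1$ independent of $L$ and of the leaf. For small $\ep$, choose $L$ so that $C_1(L+1)\sqrt\ep=\frac12$. Then $P=P_{[0,\ep)}$ satisfies $P\le2P\chi_LP$. We may take $dx$ to be the product of the leafwise volume and the invariant transverse volume, so that $\int_M\tr(\cdot)\,dx$ is a trace, \cite{C79}. Since $\tr(P)$ is bounded uniformly for $\ep\le1$,
$$
\int_M\tr(P)\,dx\le2\int_M\chi_L\tr(P)\,dx\le Ce^{-L}\le Ce^{-c/\sqrt\ep}.
$$
This completes the proof. \qed

\begin{thebibliography}{BHW14}

\bibitem[AGS15]{AGS15} S. Azzali, S. Goette and T. Schick, {\em Large time limit and local $L^2$-index theorems for families}, J. Noncommut. Geom. {\bf 9} (2015) 621--664.

\bibitem[BES94]{BES94} J. Bellissard, A. van Elst and H. Schulz-Baldes, {\em The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. {\bf 35} (1994) 5373--5451.

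\bibitem[BH04]{BH04} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry I. Higher families index theory}, K-Theory {\bf 33} (2004) 151--183. Corrigendum, ibid. {\bf 36} (2005) 397--402.

\bibitem[BH08]{BH08} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry II. Dirac operators and index bundles}, J. K-Theory {\bf 1} (2008) 305--356.

\bibitem[BH21]{BH21} M-T. Benameur and J. L. Heitsch, {\em Dirac operators on foliations with invariant transverse measures}, J. Funct. Anal. {\bf 284} (2023), Paper No. 109742.

\bibitem[BH24]{BH24} M-T. Benameur and J. L. Heitsch, {\em Higher relative index theorems for foliations}, arXiv preprint, February 2024.

\bibitem[BHW14]{BHW14} M-T. Benameur, J. L. Heitsch and C. Wahl, {\em An interesting example for spectral invariants}, J. K-Theory {\bf 13} (2014) 305--311.

\bibitem[BN11]{BN11} H. Brezis and H-M. Nguyen, {\em The Jacobian determinant revisited}, Invent. Math. {\bf 185} (2011) 17--54.

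\bibitem[C79]{C79} A. Connes, {\em Sur la th\'eorie non commutative de l'int\'egration}, Lecture Notes in Math. {\bf 725}, Springer, 1979, 19--143.

\bibitem[C94]{C94} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem[FK86]{FK86} T. Fack and H. Kosaki, {\em Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. {\bf 123} (1986) 269--300.

\bibitem[GoL03]{GoL03} A. Gorokhovsky and J. Lott, {\em Local index theory over \'etale groupoids}, J. Reine Angew. Math. {\bf 560} (2003) 151--198.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, Jr., {\em Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. I.H.E.S. {\bf 58} (1983) 83--196.

\bibitem[HL99]{HL99} J. L. Heitsch and C. Lazarov, {\em A general families index theorem}, K-Theory {\bf 18} (1999) 181--202.

\bibitem[Mo88]{Mo88} P. Molino, {\em Riemannian Foliations}, Progress in Math. {\bf 73}, Birkh\"auser, 1988.

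\bibitem[R87]{R87} J. Roe, {\em Finite propagation speed and Connes' foliation algebra}, Math. Proc. Cambridge Philos. Soc. {\bf 102} (1987) 459--466.

\bibitem[SS22]{SS22} H. Schulz-Baldes and T. Stoiber, {\em Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems}, Springer, 2022, arXiv:2206.07781.

\end{thebibliography}
\end{document}
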